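\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\err}{\mathrm{err}}

\title[Logistic Regression Under Arbitrary Network Dependence]{High Dimensional Logistic Regression Under Arbitrary Network Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

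\begin{document}

\begin{abstract}
We study sparse logistic regression from a single vector of binary outcomes that interact through a network. Existing guarantees require a norm of the interaction matrix to be bounded. For Gaussian covariates we remove every condition on the interaction. We show that the information $\cI$ which the outcomes carry about the covariates acts as a sample size. The direction of an $s$-sparse coefficient vector in $\R^d$ can be estimated at rate $\sqrt{s\log(ed/s)/\cI}$, and it cannot be estimated when $\cI$ is of smaller order than $s\log(ed/s)$. Both statements hold on every network, for interactions of any sign, strength and order. For nonnegative peer effects we reach this threshold in polynomial time, up to logarithmic factors, by a minimum cut computation followed by the Lasso. This includes networks on which the penalized pseudo-likelihood estimate is zero with high probability. For peer effects of both signs we show, under a standard cryptographic assumption, that no polynomial time method can do the same.
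\end{abstract}

\maketitle

\section{Introduction}

In logistic regression, outcomes $X_1,\ldots,X_N\in\{-1,1\}$ are drawn independently given covariates $Z_1,\ldots,Z_N\in\R^d$. An $s$-sparse coefficient vector $\theta$ can then be learned once $N$ exceeds a multiple of $s\log(ed/s)$. When the units are the nodes of a social or spatial network, their outcomes also influence one another. A standard model for this, due to Daskalakis, Dikkala and Panageas \cite{DDP}, is
\begin{equation}\label{eq:ising}
\Pb(X=x\mid Z)\propto\exp\big(\beta\,x^\top Ax+\alpha^\top x+x^\top Z\theta\big),\qquad x\in\cC_N:=\{-1,1\}^N .
\end{equation}
Here $Z$ is the $N\times d$ design matrix, $A$ is a symmetric matrix of edge weights with zero diagonal, and $\beta$ is the peer effect. We have included a known offset $\alpha\in\R^N$, which may be zero. The data consist of one pair $(X,Z)$.

Mukherjee, Niu, Halder, Bhattacharya and Michailidis \cite{MNHBM} asked how the dependence in \eqref{eq:ising} affects the estimation of a sparse $\theta$. For known $\beta$, they proved that penalized maximum pseudo-likelihood (PMPL) attains the independent rate $\sqrt{s\log d/N}$ if the absolute row sums of $A$ are bounded. This condition keeps each outcome random after all the others are revealed, which is what pseudo-likelihood needs. It fails for networks with hubs or tightly knit groups. On such networks, groups of nodes can respond to their covariates as a unit while no single node is free to move, and $N$ no longer measures the amount of data. Two questions arise. What replaces $N$ on a general network? And can the available information be extracted efficiently, although the likelihood is intractable?

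In this paper we answer both questions for the direction $\theta/\|\theta\|$ when the covariates are Gaussian. The direction determines the support, the signs and the relative sizes of the coefficients. It is also all that can be asked for in this generality, since there are networks on which the direction can be estimated but $\|\theta\|$ and $\beta$ cannot (Example \ref{ex:cliques}). We work with the model
\begin{equation}\label{eq:model}
\Pb(X=x\mid Z)\propto\exp\big(f(x)+x^\top Z\theta\big),
\end{equation}
where $f:\cC_N\to\R$ is an arbitrary function. Define
\begin{equation}\label{eq:IH}
\cI(x):=\KL\big(\mathrm{law}(Z\mid X=x)\,\big\|\,\mathrm{law}(Z)\big),\qquad \cH(x):=-\log\Pb(X=x).
\end{equation}
The mean of $\cI(X)$ is the mutual information between $X$ and $Z$, the mean of $\cH(X)$ is the entropy of $X$, and $\cI\le\cH$. Our results are as follows.

\begin{itemize}
\item For every $f$, the direction can be estimated with error of order $\sqrt{s\log(ed/s)/\cI(X)}$ (Theorem \ref{thm:upper}). For every $f$, estimation is impossible if $\cI(X)+1\ll s\log(ed/s)$ (Theorem \ref{thm:lower}). So $\cI(X)$ is the effective sample size.

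\item Suppose that the peer effects are nonnegative or, more generally, that $f$ is supermodular. Then a polynomial time estimate attains the same bound up to logarithmic factors, even with $\cH(X)$ in place of $\cI(X)$ (Theorem \ref{thm:cut}). It draws a random external field, finds the smallest correction that makes $X$ a most likely configuration, and regresses this correction on $Z$.

\item If the peer effects have both signs and injective pseudorandom generators exist, then no polynomial time algorithm can always find the sign of a single coefficient, even when $\cI(X)$ is a power of $N$ (Theorem \ref{thm:hard}).
\end{itemize}

These results do not contain those of \cite{MNHBM}, which allow non-Gaussian designs and, under their conditions on $A$, also estimate $\|\theta\|$ and $\beta$.

\subsection{Related Work}

Pseudo-likelihood goes back to Besag \cite{Besag}, and its analysis from one sample on general networks to Chatterjee \cite{Chatterjee}. Apart from \cite{MNHBM}, the closest work is that of Dagan, Daskalakis, Dikkala, Goel and Kandiros \cite{DDDGK}. They treat general classes of regression functions, and show that Gaussian covariates allow $\theta$ to be estimated even when $\beta$ cannot be. They too assume bounded row sums. Later developments include joint estimation in spin glasses under an operator norm bound \cite{CSW}, central limit theorems \cite{Deb}, and inference under higher-order interactions \cite{MB}. We know of no earlier guarantee for \eqref{eq:ising} that applies to every network, or to every ferromagnetic one.

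With $\beta A\ge0$ entrywise, \eqref{eq:ising} is a ferromagnetic Ising model with external fields of both signs. Approximating its normalizing constant is equivalent to approximately counting independent sets in bipartite graphs \cite{GJ}. For that problem Liu and Yin \cite{LY} recently obtained running time $\exp(\tilde O(n^{1/3}))$ on $n$ vertices, and no polynomial time algorithm is known. Our estimate does not approximate the normalizing constant.

Several of our ingredients are borrowed. That least squares recovers the direction in a single index model with Gaussian design is due to Brillinger \cite{Brillinger}; see \cite{PV} for the Lasso. Regressing a conditional mean of the covariates is the idea of sliced inverse regression \cite{Li,LZL}. Making a given solution optimal by the smallest change in costs is inverse optimization \cite{AO}. For supermodular functions this is a minimum norm point problem \cite{Fujishige}, and for Ising models it reduces to minimum cuts \cite{GPS}. Randomly perturbed modes are used for sampling and learning in \cite{PY,HJ,TAZ,SB}. Our contribution is to show that these pseudo-responses capture the information in one sample of \eqref{eq:model}, however strong the dependence is.

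\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean norm and $\gamma$ for the standard Gaussian measure on $\R^N$. The vectors $\xi,\zeta$ always have law $\gamma$. For $y\in\R^N$ and $S\subseteq[N]$, the vector $y^S$ is $y$ with its signs reversed on $S$. For $x\in\cC_N$, let $\cO_x:=\{u\in\R^N: x_iu_i\ge0\text{ for all }i\}$. A function $f$ is \emph{supermodular} if $f(x\vee w)+f(x\wedge w)\ge f(x)+f(w)$ for all $x,w$, where $\vee$ and $\wedge$ act coordinatewise. This holds for $f(x)=\beta x^\top Ax+\alpha^\top x$ whenever $\beta A\ge0$ entrywise. We put $L:=\log(eN)$. Unless stated otherwise, $C,c,C_1,\ldots$ are positive constants that depend only on the number $\kappa$ below. In particular they never depend on $f$.

\subsection{Organization}

Section \ref{sec:rates} states the upper and lower bounds, and Section \ref{sec:networks} applies them to particular networks. Section \ref{sec:comp} concerns computation. All proofs are in the appendices.

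\section{Rates of Consistency}\label{sec:rates}

We make two assumptions, for a known constant $\kappa\ge1$. Neither involves the network.

\begin{assumption}\label{as:design}
The rows of $Z$ are independent $N(0,\Sigma)$ vectors, and the eigenvalues of the unknown matrix $\Sigma$ lie in $[1/\kappa,\kappa]$.
\end{assumption}

\begin{assumption}\label{as:signal}
The vector $\theta$ has at most $s\le d$ nonzero entries, and $\rho:=(\theta^\top\Sigma\theta)^{1/2}\in[1/\kappa,\kappa]$.
\end{assumption}

These are in force throughout. The outcome depends on $Z$ only through $g:=Z\theta/\rho$, which has law $\gamma$. Hence the law of $X$ and the functions $\cI,\cH$ are determined by $(f,\rho)$. We measure error by
\[
\err(\hat\theta):=\Big\|\frac{\hat\theta}{\|\hat\theta\|}-\frac{\theta}{\|\theta\|}\Big\|\le2,\qquad \err(0):=2 .
\]

All our estimates have the same form. From $X$, and possibly from auxiliary randomness independent of the data, we compute \emph{pseudo-responses} in $\cO_X$. We scale them to unit vectors $v_1,\ldots,v_M$, replacing a zero vector by $X/\sqrt N$. Fix $\delta\in(0,1/2)$ and any
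\begin{equation}\label{eq:Delta}
\Delta\ge s\log(ed/s)+\log(M/\delta),\qquad\text{and put}\qquad \lambda:=6\sqrt{\kappa\Delta/s}.
\end{equation}
The choice $\Delta=s\log(edM/\delta)$ gives a $\lambda$ that does not depend on $s$. Compute
\begin{equation}\label{eq:lasso}
\hat\eta_j\in\arg\min_{\eta\in\R^d}\Big\{\tfrac12\|v_j-Z\eta\|^2+\lambda\|\eta\|_1\Big\},\qquad 1\le j\le M,
\end{equation}
and let $\hat\theta$ be the $\hat\eta_j$ of largest Euclidean norm. We take $M>1$ only to adapt to unknown parameters such as $\beta$.

\subsection{The Effective Sample Size}

Let $b(x):=\E(g\mid X=x)$. We will see that $b(x)\in\cO_x$.

\begin{theorem}\label{thm:upper}
Let $f$ be arbitrary and $M=1$. Each of the following holds with probability at least $1-C\delta$.
\begin{enumerate}
\item With the pseudo-response $b(X)$, we have $\err(\hat\theta)\le C\sqrt{\Delta/\cI(X)}$.
\item With the pseudo-response $X$, we have $\err(\hat\theta)\le C\sqrt{N\Delta}/\cI(X)$.
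\end{enumerate}
\end{theorem}

For $f=0$ we have $\cI(X)\asymp N$, and both bounds are the classical rate. The next result shows that the threshold in (1) is correct for each individual $f$.

\begin{theorem}\label{thm:lower}
Fix any $f$, $\Sigma$ and $\rho$ as above. For every estimate $\tilde\theta$, which may depend on them, there is an $s$-sparse $\theta$ with $\theta^\top\Sigma\theta=\rho^2$ such that
\[
\Pb\big(\err(\tilde\theta)<1/4\big)\le\E\min\Big\{1,\ \frac{C\,(\cI(X)+1)}{s\log(ed/s)}\Big\}.
\]
\end{theorem}

Thus, along any sequence of models, the direction can be estimated consistently if $\cI(X)/(s\log(ed/s))\to\infty$ in probability. It cannot if $(\cI(X)+1)/(s\log(ed/s))\to0$ in probability. The vector $b(X)$ depends on $f$ and $\rho$, but a grid of candidates for them suffices (Remark \ref{rem:grid}).

\begin{remark}\label{rem:agnostic}
The estimate in Theorem \ref{thm:upper}(2) does not use $f$, and it needs $\cI(X)\gg\sqrt N$. This loss is unavoidable without knowledge of $f$. Take $d=1$, $\Sigma=1$, $\theta=\pm1$ and $f(x)=\alpha^\top x$, where independently $\alpha_i=0$ with probability $q$, and $\alpha_i=\pm N$ with a random sign otherwise. Suppose $1\ll qN\ll\sqrt N$. By Proposition \ref{prop:sets} below, $\cI(X)\ge cqN$ with high probability. If $\alpha$ is not observed, then up to $o(1)$ in total variation the pairs $(X_i,Z_i)$ are independent, with density $1+qx\tanh(\theta z)$ relative to a fair sign and an independent Gaussian. As $q^2N\to0$, the two values of $\theta$ cannot be distinguished.
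\end{remark}

\subsection{Estimation in Polynomial Time}

The definition of $b(X)$ involves the normalizing constant of \eqref{eq:model}. We now give a tractable substitute. The external fields under which $x$ is a mode form a nonempty polyhedron
\[
K_x:=\{y\in\R^N:\ f(x)+y^\top x\ge f(w)+y^\top w\ \text{ for all }w\in\cC_N\}.
\]
Let $a_x(y)$ be the shortest vector $a$ such that $y+a\in K_x$. Since $K_x+\cO_x=K_x$, setting to zero a coordinate with $x_ia_i<0$ preserves feasibility, so $a_x(y)\in\cO_x$. Draw one Gaussian vector $\xi$, independent of the data. The \emph{cut response} associated with $f$ is
\begin{equation}\label{eq:cut}
a_X(\sigma\xi),\qquad\text{where }\sigma:=1/(2\kappa).
\end{equation}
For supermodular $f$ it can be computed exactly in polynomial time (Section \ref{sec:algorithm}).

\begin{theorem}\label{thm:cut}
Let $f_1,\ldots,f_M$ be supermodular, and suppose that $\max_x|f(x)-f_j(x)|\le1$ for some $j$. Use the cut responses associated with $f_1,\ldots,f_M$ in \eqref{eq:lasso}. Then with probability at least $1-C\delta$,
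\[
\err(\hat\theta)\le\frac{C\log^{5/2}(eN)}{\delta}\sqrt{\frac{\Delta}{\cH(X)}}\le\frac{C\log^{5/2}(eN)}{\delta}\sqrt{\frac{\Delta}{\cI(X)}}.
\]
\end{theorem}

Consider \eqref{eq:ising} with $A\ge0$ entrywise and $\beta\ge0$. If $\beta$ is known we take $M=1$. If we only know that $\beta\le B$, we use a grid of spacing $1/\sum_{i,j}A_{ij}$. This grid has polynomial size when $B$ and the weights are polynomially bounded. We then have a polynomial time estimate that knows none of $\beta,\rho,\Sigma$ and is consistent whenever
\[
\frac{\cI(X)}{(s\log(ed/s)+\log N)\log^5N}\to\infty\quad\text{in probability}.
\]
By Theorem \ref{thm:lower}, this condition is necessary on every network, up to logarithmic factors.

The proofs of the upper bounds have three steps.

\begin{itemize}
\item \emph{Reduction to an inner product.} A unit pseudo-response $v$ gives error at most $C\sqrt\Delta/v^\top b(X)$ (Lemma \ref{lem:lasso}). This needs no concentration property of $X$, because the law of $g$ given $X$ is strongly log-concave for every $f$.

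\item \emph{Information forces a shift of the mean.} A log-concave law can be far from $\gamma$ and still have mean zero. Here, however, the likelihood is also monotone in each $x_ig_i$. We prove a reverse transportation inequality for monotone convex functions (Lemma \ref{lem:reverse}), and deduce that $\|b(X)\|^2$ is of order $\cI(X)$ once the latter is large.

\item \emph{Comparison with the mode.} The same inequality shows that the cut response is aligned with $b(X)$, unless $X$ is far from being a mode under the true field. In that case supermodularity forces $X$ to be highly random given $Z$. This randomness again produces alignment (Lemmas \ref{lem:distance} and \ref{lem:entropy}).
\end{itemize}

\section{Application to Various Network Structures}\label{sec:networks}

The covariates exert a total field of order $\sqrt{|S|}$ on a set $S$ of nodes. The next result says that each set whose attachment to the rest of the network is no stronger than this counts as one observation. The comparison is that of Imry and Ma \cite{IM}, and the proof reverses the field on $S$, as in \cite{DZ}.

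\begin{proposition}\label{prop:sets}
Let $R\ge1$, and let $S_1,\ldots,S_n\subseteq[N]$ be disjoint nonempty sets such that $|f(w^{S_k})-f(w)|\le R\sqrt{|S_k|}$ for all $w$ and $k$. Then $\cI(x)\ge cn$ for every $x\in\cC_N$, where $c>0$ depends only on $R$ and $\kappa$.
\end{proposition}

\subsection{Graphs Scaled by Their Average Degree}

In \cite{MNHBM}, the matrix $A$ is the adjacency matrix divided by the average degree. The results there require the maximum degree to be comparable to the average degree, at least up to logarithmic factors. Under this scaling the row sums of $A$ have average one, so at least half of them are at most $2$. Proposition \ref{prop:sets} applies to these singletons with $R=\max\{1,8|\beta|\}$, and Theorem \ref{thm:upper}(2) gives the following.

\begin{corollary}
Consider \eqref{eq:ising} with $\alpha=0$ and $A$ scaled as above, on any graph with at least one edge. With the pseudo-response $X$, we have $\err(\hat\theta)\le C'\sqrt{\Delta/N}$ with probability at least $1-C\delta$, where $C'$ depends only on $\kappa$ and $|\beta|$.
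\end{corollary}

This covers, for example, preferential attachment graphs, which \cite{MNHBM} examined by simulation.

\subsection{Networks with Strong Communities}

Now let $A$ be an unscaled adjacency matrix, with $\alpha=0$ and $\beta>0$ fixed. Suppose the graph contains $n$ disjoint sets $S_k$, each left by $O(\sqrt{|S_k|})$ edges. The graph is otherwise arbitrary, and the sets need not be known. By Proposition \ref{prop:sets} and Theorem \ref{thm:cut}, the cut response gives error $\sqrt{s\log(ed/s)/n}$ up to logarithmic factors, however small $n$ is compared with $N$. The simplest such network already defeats pseudo-likelihood.

\begin{example}\label{ex:cliques}
Let the graph consist of $n$ disjoint cliques of size $n^3$, so that $N=n^4$ and $\cI\ge cN^{1/4}$. Let $2\le d\le N$. With probability $1-o(1)$, every node of every clique $S$ has outcome $\mathrm{sign}(\sum_{i\in S}\theta^\top Z_i)$. Up to $o(1)$ in total variation, the law of the data therefore depends only on the direction of $\theta$. So neither $\|\theta\|$ nor $\beta$ can be estimated consistently. Moreover, the PMPL estimate with known $\beta$ and penalty of order $\sqrt{\log d/N}$ equals zero with probability $1-o(1)$. These claims are verified in Appendix \ref{app:networks}.
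\end{example}

\section{Computation}\label{sec:comp}

\subsection{Computation of the Cut Response}\label{sec:algorithm}

Fix $x\in\cC_N$ and $y\in\R^N$. Let $V_\pm:=\{i:x_i=\pm1\}$, let $c_i:=|a_x(y)_i|$, and let
\begin{equation}\label{eq:G}
G(S):=f(x^S)-f(x)+y^\top(x^S-x)
\end{equation}
be the gain from reversing $S$. The following is a form of a result of Fujishige \cite{Fujishige}. We include a proof in Appendix \ref{app:comp}.

\begin{proposition}\label{prop:levels}
Let $f$ be supermodular, $V\in\{V_+,V_-\}$ and $z>0$. Then $U:=\{i\in V:c_i\ge z\}$ satisfies $G(U)=2\sum_{i\in U}c_i$, and $U$ is the largest maximizer of $G(S)-2z|S|$ over $S\subseteq V$.
\end{proposition}

The maximum is a piecewise linear function of $z>0$ whose breakpoints are the positive values of $c_i$, $i\in V$. All breakpoints and maximizers can be found by $O(N)$ maximizations \cite{ES}, each of which takes strongly polynomial time \cite{IFF}. For \eqref{eq:ising} each maximization is a minimum cut problem, and one parametric maximum flow computation for each of $V_+$ and $V_-$ suffices \cite{GGT}.

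\subsection{Hardness for Peer Effects of Both Signs}

An \emph{injective pseudorandom generator} is a family of polynomial time computable injections $\mathsf G:\{0,1\}^k\to\{0,1\}^{2k}$ whose output on a uniform seed is indistinguishable from a uniform string by polynomial size circuits. Such generators exist if there are one-way permutations secure against such circuits \cite[Section 3.4]{Goldreich}. Algorithms read real inputs to polynomially many bits.

\begin{theorem}\label{thm:hard}
Suppose an injective pseudorandom generator exists. Then there is $\varepsilon>0$ with the following property. For every randomized polynomial time algorithm there is a sequence of models \eqref{eq:ising}, with $N\to\infty$, $d=1$, $\Sigma=\beta=1$, $\theta$ uniform on $\{-1,1\}$, and polynomially bounded $A$ and $\alpha$, such that:
\begin{enumerate}
\item $\cI(X)\ge N^\varepsilon$ with probability $1-o(1)$;
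\item given $(A,\alpha,X,Z)$, the algorithm outputs $\theta$ with probability at most $1/2+o(1)$.
\end{enumerate}
\end{theorem}

On these models, the estimate of Theorem \ref{thm:upper}(1) finds $\theta$ with probability $1-o(1)$.

\section{Conclusion}

For Gaussian covariates, one quantity decides whether the regression direction can be learned under arbitrary dependence. Nonnegative peer effects never create more than a logarithmic gap between the statistical and computational thresholds, while peer effects of both signs can create a polynomial one.

Several questions remain. Our proofs use Gaussianity in an essential way. We do not know whether the factor $\log^{5/2}(eN)/\delta$ in Theorem \ref{thm:cut} can be removed, and we have not optimized the constants. Finally, Theorem \ref{thm:lower} identifies the threshold for each network but not the best rate above it, which on particular networks may be faster than $\sqrt{\Delta/\cI(X)}$.

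\appendix

\section{Proofs of Theorems \ref{thm:upper} and \ref{thm:lower}}

For $h\in\R^N$ let
\[
\Phi(h):=\log\sum_{w}e^{f(w)+h^\top w},\qquad \mu_h(x):=e^{f(x)+h^\top x-\Phi(h)},\qquad \ell_x(h):=-\log\mu_h(x).
\]
Let $m(h):=\nabla\Phi(h)\in[-1,1]^N$ be the mean of $\mu_h$. Call a function $\ell:\R^N\to[0,\infty]$ \emph{$x$-admissible} if it is convex and lower semicontinuous, and $\ell(y+u)\le\ell(y)$ for all $y$ and all $u\in\cO_x$. Since $-\nabla\ell_x=x-m\in\cO_x$, the function $\ell_x$ is $x$-admissible.

The law of $X$ is $p_\rho(x):=\E\mu_{\rho\xi}(x)$. The law $\pi_x$ of $g$ given $X=x$ has density $\mu_{\rho g}(x)/p_\rho(x)$ with respect to $\gamma$. We write $\E_x$ for expectation under $\pi_x$. Then $\cI(x)=\KL(\pi_x\|\gamma)$, and
\begin{equation}\label{eq:split}
\cH(x)=\cI(x)+\E_x\ell_x(\rho g)\ge\cI(x).
\end{equation}
For any probability mass function $p'$ on $\cC_N$, Markov's inequality applied to $p'(X)/p_\rho(X)$ gives
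\begin{equation}\label{eq:kraft}
\Pb\big(\cH(X)\le-\log p'(X)+\log(1/\delta)\big)\ge1-\delta .
\end{equation}
We also use Nelson's hypercontractive inequality \cite{Nelson}. If $T_\eta F(y):=\E F(\eta y+\sqrt{1-\eta^2}\,\xi)$, then $\|T_\eta F\|_{L^q(\gamma)}\le\|F\|_{L^p(\gamma)}$ whenever $1<p\le q$ and $\eta^2\le(p-1)/(q-1)$.

\begin{lemma}\label{lem:post}
The following hold for every $x$.
\begin{enumerate}
\item $b(x)=\rho\,\E_x[x-m(\rho g)]$. In particular $0\le x_ib_i(x)\le2\rho$.
\item Under $\pi_x$, as under $\gamma$, every $1$-Lipschitz $F$ satisfies $\E e^{z(F-\E F)}\le e^{z^2/2}$ for all $z\in\R$. Hence $\mathrm{Var}\,F\le1$, and each tail of $F-\E F$ beyond $z>0$ has probability at most $e^{-z^2/2}$.
\item There is a pair $(\xi,u)$ with $\xi\sim\gamma$, $\xi+u\sim\pi_x$, $u\in\cO_x$ and $\E\|u\|^2\le2\cI(x)$. Moreover $\|b(x)\|^2\le2\cI(x)\le4\rho^2N$.
\end{enumerate}
\end{lemma}

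\begin{proof}
Let $\phi:=d\pi_x/d\gamma$, so that $\nabla\log\phi(g)=\rho(x-m(\rho g))$. Part (1) is Gaussian integration by parts. Since $\phi$ is log-concave, (2) follows from the Bakry--\'Emery criterion and Herbst's argument \cite[Chapter 5]{Ledoux}.

For (3) we use F\"ollmer's drift \cite{Lehec}. Let $B$ be a Brownian motion and $P_t$ its semigroup. The solution of $dY_t=dB_t+w_t\,dt$, with $Y_0=0$ and $w_t=\nabla\log P_{1-t}\phi(Y_t)$, satisfies $Y_1\sim\pi_x$ and $\E\int_0^1\|w_t\|^2dt=2\KL(\pi_x\|\gamma)$. Each $w_t$ is a weighted average of values of $\nabla\log\phi$. So $w_t\in\cO_x$ and $\|w_t\|^2\le4\rho^2N$. Take $\xi=B_1$ and $u=\int_0^1w_t\,dt$, and note that $\E u=b(x)$.
\end{proof}

The next three lemmas are proved at the end of this appendix.

\begin{lemma}[Reduction to an inner product]\label{lem:lasso}
For any pseudo-responses, with probability at least $1-C\delta$,
\[
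\err(\hat\theta)\le C\sqrt\Delta\Big/\max_{j\le M}v_j^\top b(X).
\]
\end{lemma}

In the following two lemmas, $u$ is a square integrable random vector with values in $\cO_x$, which may depend on $\xi\sim\gamma$ in any way.

\begin{lemma}[Replacing a shift by its mean]\label{lem:mean}
For each $t\ge1$ there is a map $r:\R^N\to\cO_x$ with $\E\|r(\xi)\|^2\le t^{-1/2}\,\E\|u\|^2$ such that, for every $x$-admissible $\ell$,
\[
\E\,\ell\big(\xi/2+t\,\E u+r(\xi)\big)\le\E\,\ell(\xi+u).
\]
\end{lemma}

\begin{lemma}[Reverse transportation inequality]\label{lem:reverse}
There is an absolute constant $C_0$ such that, for every $x$-admissible $\ell$,
\[
-\log\E\,e^{-\ell(\xi/\sqrt5)}\le\E\,\ell(\xi+u)+C_0\,\E\|u\|^2 .
\]
\end{lemma}

Talagrand's inequality \cite{Talagrand} says that a set of large Gaussian measure is close to a typical point. Lemma \ref{lem:reverse} gives a converse for monotone convex sets, after a dilation by $\sqrt5$.

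\subsection{Proof of Theorem \ref{thm:upper}}

Fix $x$ and take $(\xi,u)$ from Lemma \ref{lem:post}(3). Apply Lemma \ref{lem:mean} to $\ell_x(\rho\,\cdot)$, and put $u':=2t\,b(x)+2r(\xi)\in\cO_x$. Then
\[
\E\,\ell_x\big(\tfrac\rho2(\xi+u')\big)\le\E_x\ell_x(\rho g),\qquad \E\|u'\|^2\le8t^2\|b(x)\|^2+16\,t^{-1/2}\cI(x).
\]
Choose $t\ge1$ with $16C_0t^{-1/2}\le1/2$. Lemma \ref{lem:reverse}, applied to $\ell_x(\frac\rho2\,\cdot)$ and $u'$, together with \eqref{eq:split} gives
\[
-\log p_{\rho/\sqrt{20}}(x)\le\cH(x)-\tfrac12\cI(x)+C\|b(x)\|^2 .
\]
Use \eqref{eq:kraft} with $p'=p_{\rho/\sqrt{20}}$. With probability at least $1-\delta$,
\begin{equation}\label{eq:bary}
\cI(X)\le C\|b(X)\|^2+2\log(1/\delta)\le C\|b(X)\|^2+2\Delta .
\end{equation}

Since $\err\le2$ and $\cI\le2\kappa^2N$, both bounds of the theorem are trivial when $\cI(X)\le4\Delta$. Otherwise \eqref{eq:bary} gives $\|b(X)\|^2\ge c\,\cI(X)$. For the pseudo-response $b(X)$ we have $v^\top b(X)=\|b(X)\|$. For the pseudo-response $X$, Lemma \ref{lem:post}(1) gives $v^\top b(X)=\|b(X)\|_1/\sqrt N\ge\|b(X)\|^2/(2\rho\sqrt N)$. Both claims now follow from Lemma \ref{lem:lasso}. \qed

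\begin{remark}\label{rem:grid}
Let $\pi'_x$ and $b'$ correspond to $(f',\rho')$, where $\max|f-f'|\le1$ and $|\rho-\rho'|\le1/N$. Up to an additive constant, $\log(d\pi_x/d\pi'_x)$ is bounded in absolute value by $2+2\|g\|_1/N$. By Lemma \ref{lem:post}, this bound has mean at most $C$ under both laws. Hence $\KL(\pi_x\|\pi_x')+\KL(\pi'_x\|\pi_x)\le C$. Lemma \ref{lem:post}(2) and the variational formula for $\KL$ give $\|b-b'\|^2\le2\KL(\pi_x'\|\pi_x)\le C$. So the unit vector $v$ along $b'$ has $v^\top b\ge\|b\|-C$. Theorem \ref{thm:upper}(1) therefore also holds for a list of $M$ candidates that contains such a pair $(f',\rho')$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:lower}}

There are $J\ge2$ unit vectors in $\R^d$ that are $s$-sparse and at pairwise distance at least $1/2$, with $\log J\ge cs\log(ed/s)$. For $s\le d/4$ this is the sparse Varshamov--Gilbert bound \cite[Lemma 4.10]{Massart}. For larger $s$ it follows by packing the unit sphere of $\R^s$. Rescale these vectors to $\theta_1,\ldots,\theta_J$ with $\theta_j^\top\Sigma\theta_j=\rho^2$, and draw $j$ uniformly.

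The law of $X$ does not depend on $j$. Given $X=x$ and $j$, the law of $Z$ is at $\KL$ divergence $\cI(x)$ from its unconditional law. An estimate with error less than $1/4$ determines $j$. By Fano's inequality, given $X=x$ this has probability at most $(\cI(x)+\log2)/\log J$. Averaging over $x$ and choosing the worst $j$ completes the proof. \qed

\subsection{Proof of Lemma \ref{lem:lasso}}

Let $\mathcal T:=\max_jv_j^\top b(X)\le2\rho\sqrt N$. The claim is trivial on the event $\mathcal T\le C_1\sqrt\Delta$, where $C_1$ is a large constant. In particular we may assume that $N/\Delta$ exceeds a large constant.

Put $\tau_j:=v_j^\top g$. Given $X$ and the auxiliary randomness, $g$ has law $\pi_X$. By Lemma \ref{lem:post}, with probability at least $1-\delta$,
\begin{equation}\label{eq:tau}
\tau_j\ge v_j^\top b(X)-\sqrt{2\Delta}\ge-\sqrt{2\Delta}\qquad\text{for all }j .
\end{equation}

Write $Z=g(\Sigma\theta/\rho)^\top+W$. The rows of $W$ are independent centered Gaussian vectors with covariance at most $\Sigma$, and $W$ is independent of $(g,X,v_1,\ldots,v_M)$. Let
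\[
\eta_j:=\frac{\tau_j}{\rho\|g\|^2}\,\theta,\qquad e_j:=v_j-Z\eta_j=v_j-\frac{\tau_j}{\|g\|^2}\,g .
\]
Then $e_j\perp g$ and $\|e_j\|\le1$. So $Z^\top e_j=W^\top e_j$ is conditionally a centered Gaussian vector with covariance at most $\kappa I$. Apply Gaussian concentration and a union bound over $j$ and the subsets of size $s$. With probability at least $1-\delta$, the $s$ largest entries in absolute value of each $Z^\top e_j$ have norm at most $\sqrt\kappa(\sqrt s+\sqrt{2\Delta})\le\lambda\sqrt s/2$. The other entries are then at most $\lambda/2$ in absolute value, so
\begin{equation}\label{eq:noise}
e_j^\top Zu\le\tfrac\lambda2\big(\sqrt s\|u\|+\|u\|_1\big)\qquad\text{for all }u\in\R^d .
\end{equation}
Put $u=\hat\eta_j-\eta_j$. Since $\eta_j$ is $s$-sparse, $\|\eta_j\|_1-\|\hat\eta_j\|_1\le2\sqrt s\|u\|-\|u\|_1$. The optimality of $\hat\eta_j$ and \eqref{eq:noise} therefore give
\[
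\|Zu\|^2\le\lambda\big(5\sqrt s\|u\|-\|u\|_1\big).
\]
So $u$ lies in the cone $\|u\|_1\le5\sqrt s\|u\|$. By the argument for \eqref{eq:noise}, the unit vectors in the image of this cone under $\Sigma^{1/2}$ have Gaussian width at most $C\sqrt{s\log(ed/s)}$. Gordon's inequality \cite{Gordon} says that, on a set of unit vectors of width $\omega$, a standard Gaussian matrix with $N$ rows has minimal image norm at least $\sqrt{N-1}-\omega-z$, with probability at least $1-e^{-z^2/2}$. Hence, with probability at least $1-\delta$, we have $\|Zu\|^2\ge cN\|u\|^2$ on the whole cone, and also $N/4\le\|g\|^2\le4N$. It follows that
\[
\Big\|N\hat\eta_j-c_*\tau_j\frac{\theta}{\|\theta\|}\Big\|\le C\sqrt\Delta\quad\text{for all }j,\qquad\text{where } c_*:=\frac{N\|\theta\|}{\rho\|g\|^2}\in[c,C].
\]
If $\mathcal T>C_1\sqrt\Delta$, then $\max_j\tau_j\ge\mathcal T/2$ by \eqref{eq:tau}. So the selected index $j$ has $|\tau_j|\ge\mathcal T/4$, and \eqref{eq:tau} shows that $\tau_j>0$. The last display now gives $\err(\hat\theta)\le C\sqrt\Delta/\mathcal T$. \qed

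\subsection{Proof of Lemma \ref{lem:mean}}

By reflecting coordinates, assume that $\cO_x=[0,\infty)^N$. Let $\zeta=\frac12\xi+\frac{\sqrt3}2\xi'$, where $\xi'\sim\gamma$ is independent of $(\xi,u)$. Then $\zeta\sim\gamma$ and $\E(\xi\mid\zeta)=\zeta/2$. Also $\E(u\mid\zeta)=v(\zeta)$, where $v:=T_{1/2}\tilde u$ and $\tilde u(\xi):=\E(u\mid\xi)$. Define $r:=(v-t\,\E u)_+$ coordinatewise. By monotonicity and Jensen's inequality,
\[
\E\,\ell\big(\zeta/2+t\,\E u+r(\zeta)\big)\le\E\,\ell\big(\zeta/2+v(\zeta)\big)\le\E\,\ell(\xi+u).
\]
Each $v_i$ is nonnegative with mean $\E u_i$, so $\gamma(v_i>t\,\E u_i)\le1/t$. Hypercontractivity gives $\|v_i\|_{L^4(\gamma)}^2\le\E u_i^2$. By the Cauchy--Schwarz inequality, $\E r_i(\zeta)^2\le t^{-1/2}\,\E u_i^2$. \qed

\subsection{Proof of Lemma \ref{lem:reverse}}

We use Lemma \ref{lem:mean} repeatedly, with $t=2^{10}$, to replace $u$ by an adapted drift. By Jensen's inequality we may assume that $u=u_0(\xi)$ is a function of $\xi$. Let $\zeta_1,\zeta_2,\ldots$ be independent copies of $\xi$, and let $Y_0=0$. We construct $Y_k$ as a function of $\zeta_1,\ldots,\zeta_k$, and $u_k\in\cO_x$ as a function of $\zeta_1,\ldots,\zeta_k,\xi$, so that
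\begin{equation}\label{eq:induct}
\E\,\ell\big(Y_k+4^{-k}(\xi+u_k)\big)\le\E\,\ell(\xi+u),\qquad \E\|u_k\|^2\le2^{-k}\,\E\|u\|^2 .
\end{equation}
Given $Y_k$ and $u_k$, condition on $\zeta_1,\ldots,\zeta_k$, and let $\bar u_k$ be the conditional mean of $u_k$. Apply Lemma \ref{lem:mean} to $(\xi,u_k)$ and the function $\ell(Y_k+4^{-k}\,\cdot)$. This gives a map $r_k$, which is jointly measurable by its explicit form. In the conclusion of that lemma, replace $\xi$ by $\frac{\sqrt3}2\zeta_{k+1}+\frac12\xi$, which has the same conditional law. Since $16\,t^{-1/2}=1/2$, we obtain \eqref{eq:induct} for $k+1$ with
\[
Y_{k+1}:=Y_k+4^{-k}\Big(\frac{\sqrt3}4\zeta_{k+1}+t\,\bar u_k\Big),\qquad u_{k+1}:=4\,r_k\Big(\frac{\sqrt3}2\zeta_{k+1}+\frac12\xi\Big).
\]

The argument of $\ell$ in \eqref{eq:induct} converges in $L^2$ to
\[
Y:=\frac{\sqrt3}{4}\sum_{k\ge0}4^{-k}\zeta'_{k+1},\qquad\text{where }\zeta'_{k+1}:=\zeta_{k+1}+\frac{4t}{\sqrt3}\,\bar u_k .
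\]
By lower semicontinuity and Fatou's lemma, $\E\,\ell(Y)\le\E\,\ell(\xi+u)$. The vector $\bar u_k$ depends only on $\zeta_1,\ldots,\zeta_k$. So the chain rule shows that the $\KL$ divergence of the sequence $(\zeta'_k)$ from $(\zeta_k)$ is
\[
\frac{8t^2}{3}\sum_{k\ge0}\E\|\bar u_k\|^2\le C_0\,\E\|u\|^2,\qquad C_0:=\frac{16t^2}{3}.
\]
As $\frac3{16}\sum_{k\ge0}16^{-k}=\frac15$, data processing gives $\KL(\mathrm{law}(Y)\,\|\,N(0,I/5))\le C_0\E\|u\|^2$. The lemma follows from the variational inequality $-\log\int e^{-\ell}dQ\le\int\ell\,dP+\KL(P\|Q)$. \qed

\section{Proof of Theorem \ref{thm:cut}}

Let $q_x(y):=\|a_x(y)\|^2$ be the squared distance from $y$ to $K_x$. Since $K_x$ is closed and convex, $a_x$ is $1$-Lipschitz, $q_x$ is convex, and $\nabla q_x=-2a_x$. In particular $q_x$ is $x$-admissible. Define
\[
\bar a(x):=\E\,a_x(\sigma\xi),\qquad D(x):=\E\,q_x(\sigma\xi),\qquad \Gamma(x):=\bar a(x)^\top b(x)\ge0 .
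\]
We will show that $D$ is at least of order $\cH$, and that $\Gamma$ is nearly of order $D$. We need two lemmas, which are proved below.

\begin{lemma}\label{lem:distance}
If $f$ is supermodular, then $\mu_h\{x:q_x(h)>L\,\ell_x(h)\}\le1/N$ for every $h\in\R^N$.
\end{lemma}

\begin{lemma}\label{lem:entropy}
Let $W,W'$ be independent with a common law $\nu$ on $\cC_N$. The Shannon entropy of $\nu$ satisfies
\[
H(\nu)\le C_2L^{3/2}\,\E\big[\bar a(W)^\top(W-W')\big]+C_2 .
\]
\end{lemma}

By \eqref{eq:kraft} with $p'$ uniform, $\cH(X)\le(N+1)\Delta$ with probability at least $1-\delta$. So the theorem is trivial for $\delta<1/N$. Assume from now on that $\delta\ge1/N$, so that $\log(1/\delta)\le L$. In Steps 1--4 we take $f$ itself to be supermodular.

\medskip\noindent\emph{Step 1: $D$ is large.}
The sets $K_x$ partition $\R^N$ up to a null set. Hence $p'(x):=\Pb(\sigma\xi/\sqrt5\in K_x)$ is a probability mass function. Apply Lemma \ref{lem:reverse} with $u=a_x(\sigma\xi)/\sigma$, and with $\ell(y)$ equal to $0$ if $\sigma y\in K_x$ and to $\infty$ otherwise. This gives $-\log p'(x)\le C_0D(x)/\sigma^2$. By \eqref{eq:kraft}, with probability at least $1-\delta$,
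\begin{equation}\label{eq:step1}
\cI(X)\le\cH(X)\le C_0D(X)/\sigma^2+L .
\end{equation}

\medskip\noindent\emph{Step 2: $\Gamma$ is large unless the true field is far from $K_X$.}
Let $Q(x):=\E_xq_x(\rho g)$. Apply Lemma \ref{lem:mean} to $q_x(\rho\,\cdot)$ and the pair from Lemma \ref{lem:post}(3). Since $\sqrt{q_x}$ is $1$-Lipschitz, dropping the term $r(\xi)$ gives
\[
\E\,q_x\big(\rho\xi/2+\rho t\,b(x)\big)\le2Q(x)+4\rho^2t^{-1/2}\cI(x).
\]
As $\sigma\le\rho/2$, Jensen's inequality shows that the left side is at least $\E\,q_x(\sigma\xi+\rho t\,b(x))$. By convexity this is at least $D(x)-2\rho t\,\Gamma(x)$. Choose the constant $t\ge1$ so that $4\rho^2t^{-1/2}C_0/\sigma^2\le1/2$. On the event \eqref{eq:step1} we get
\begin{equation}\label{eq:step2}
D(X)\le C\big(\Gamma(X)+Q(X)+L\big).
\end{equation}

\medskip\noindent\emph{Step 3: $Q$ is controlled by $\Gamma$.}
Put $\psi(x,h):=\bar a(x)^\top(x-m(h))\ge0$. Lemma \ref{lem:post}(1) gives $\E_x\psi(x,\rho g)=\Gamma(x)/\rho$. We claim that, for each $h$, the set
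\[
\mathcal B_h:=\big\{x:\ \ell_x(h)>C_2L^{3/2}\psi(x,h)/\delta+C_2+L\big\}
\]
has $\mu_h(\mathcal B_h)<\delta$. Suppose not, and let $\nu:=\mu_h(\cdot\mid\mathcal B_h)$. For $W\sim\nu$,
\[
H(\nu)=\E\,\ell_W(h)+\log\mu_h(\mathcal B_h)>C_2L^{3/2}\,\E\psi(W,h)/\delta+C_2 .
\]
On the other hand, $\nu\le\mu_h/\delta$, and $\bar a(x)^\top(x-w)\ge0$ for all $x,w$. So $\E[\bar a(W)^\top(W-W')]\le\E\psi(W,h)/\delta$. This contradicts Lemma \ref{lem:entropy} and proves the claim.

By the claim and Lemma \ref{lem:distance}, the inequality
\[
q_X(\rho g)\le L\big(C_2L^{3/2}\psi(X,\rho g)/\delta+C_2+L\big)
\]
fails with probability at most $2\delta$. Hence, outside a set of values $x$ of probability at most $8\delta$, it fails with $\pi_x$-probability at most $1/4$. Also $\pi_x(\psi(x,\rho g)>4\Gamma(x)/\rho)\le1/4$ by Markov's inequality. For such $x$ we therefore have $q_x(\rho g)\le C(L^{5/2}\Gamma(x)/\delta+L^2)$ with $\pi_x$-probability at least $1/2$. By Lemma \ref{lem:post}(2), $\sqrt{q_x(\rho g)}$ has variance at most $\rho^2$ under $\pi_x$. So the same bound, with a larger $C$, holds for the mean $Q(x)$. Together with \eqref{eq:step2}, with probability at least $1-9\delta$ we have \eqref{eq:step1} and
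\begin{equation}\label{eq:step3}
D(X)\le C\big(L^{5/2}\Gamma(X)/\delta+L^2\big).
\end{equation}

\medskip\noindent\emph{Step 4: one draw of $\xi$ suffices.}
Suppose that \eqref{eq:step1} and \eqref{eq:step3} hold, and that $\cH(X)\ge C_3L^5\Delta/\delta^2$ for a large constant $C_3$. We suppress the argument $X$. Then
\[
D\ge c\,\cH,\qquad \|b\|^2\le2\cH\le CD,\qquad \Gamma\ge c\,\delta L^{-5/2}D .
\]
Let $a:=a_X(\sigma\xi)$. By Gaussian concentration in $\xi$, with conditional probability at least $1-2\delta$,
\[
\|a\|\le\sqrt D+\sigma\sqrt{2\Delta}\le2\sqrt D,\qquad a^\top b\ge\Gamma-\sigma\|b\|\sqrt{2\Delta}\ge\Gamma/2 .
\]
In each case the last inequality holds because $\delta L^{-5/2}\sqrt D\ge c\sqrt{C_3\Delta}$. Thus the normalized cut response $v$ satisfies, with probability at least $1-11\delta$,
\begin{equation}\label{eq:step4}
\cH(X)<C_3L^5\Delta/\delta^2\qquad\text{or}\qquad v^\top b(X)\ge c\,\delta L^{-5/2}\sqrt{\cH(X)} .
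\end{equation}

\medskip\noindent\emph{Step 5: the list of candidates.}
Now let $f$ be as in the theorem, with $\max|f-f_j|\le1$. Let $\cH'$ and $b'$ correspond to $(f_j,\rho)$. The two conditional laws of $X$ given $g$ agree up to a factor $e^{2}$. So \eqref{eq:step4}, written for $(\cH',b',v_j)$, holds under $f$ with probability at least $1-11e^2\delta$. Moreover $|\cH-\cH'|\le2$, and $\|b-b'\|\le C$ by Remark \ref{rem:grid}. Hence \eqref{eq:step4} holds for $(\cH,b,v_j)$ after adjusting the constants. In the first alternative the bound of the theorem is trivial. In the second it follows from Lemma \ref{lem:lasso}. \qed

\subsection{Proof of Lemma \ref{lem:distance}}

Use the notation of Section \ref{sec:algorithm} with $y=h$. Then $G(S)=\log(\mu_h(x^S)/\mu_h(x))\le\ell_x(h)$. For fixed $S$ and $x\sim\mu_h$, the mean of $e^{G(S)}$ is one. So the probability that $G(S)>2L|S|$ for some $S$ is at most
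\[
\sum_{S\ne\emptyset}e^{-2L|S|}=\big(1+(eN)^{-2}\big)^N-1\le1/N .
\]
Suppose that no such $S$ exists. Let $V\in\{V_+,V_-\}$ be a set on which $c$ is not identically zero. Proposition \ref{prop:levels} with $z=\max_{i\in V}c_i$ gives $2z|U|=G(U)\le2L|U|$, so $c_i\le L$ on $V$. With $z$ sufficiently small it gives $2\sum_{i\in V}c_i\le\ell_x(h)$. Summing over $V_+$ and $V_-$, we get $q_x(h)=\sum_ic_i^2\le L\,\ell_x(h)$. \qed

\subsection{Proof of Lemma \ref{lem:entropy}}

Fix $x$, and let $v:=T_{1/L}[a_x(\sigma\,\cdot)]$. Averaging the relation $\sigma\xi+a_x(\sigma\xi)\in K_x$ and using convexity gives
\begin{equation}\label{eq:robust}
\sigma y/L+v(y)\in K_x\quad\text{and}\quad v(y)\in\cO_x\qquad\text{for all }y\in\R^N .
\end{equation}
We first show that $v$ is essentially dominated by a multiple of its mean:
\begin{equation}\label{eq:dominate}
\E\big(|v_i(\zeta)|-e^6|\bar a_i(x)|\big)_+\le C\sigma e^{-2L}\qquad\text{for each }i .
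\end{equation}
Let $F(y):=|a_x(\sigma y)_i|/\sigma$. This function is $1$-Lipschitz with mean $\omega:=|\bar a_i(x)|/\sigma$, and $F_1:=T_{1/L}F=|v_i|/\sigma$. If $\omega\ge1$, then since $F_1$ is $(1/L)$-Lipschitz,
\[
\E(F_1-2\omega)_+\le\int_1^\infty e^{-L^2z^2/2}dz\le e^{-L^2/2}\le e^{2-2L}.
\]
If $\omega<1$, then $\|F\|_{L^2}\le2$. Put $\omega':=\omega+e^{-2L}$. Hypercontractivity and interpolation between $L^1$ and $L^2$ give
\[
\big(\E F_1^{L+1}\big)^{1/(L+1)}\le\big(\E F^{1+1/L}\big)^{L/(L+1)}\le\omega'\,(2/\omega')^{2/(L+1)}\le e^4\omega' .
\]
Therefore $\E(F_1-e^6\omega')_+\le\E F_1^{L+1}/(e^6\omega')^L\le e^4\omega'e^{-2L}$. This proves \eqref{eq:dominate} in both cases.

Next we generate $W'\sim\nu$ from $\zeta$, one coordinate at a time. Let $p_i$ be the $\nu$-probability that the $i$-th coordinate is $1$, given the values $W'_1,\ldots,W'_{i-1}$. Set $W'_i=1$ exactly when $\zeta_i$ exceeds the upper $p_i$-quantile of $N(0,1)$. Then $\E[\zeta_iW'_i]=2\,\E\,\mathcal U(p_i)$, where $\mathcal U(p)$ is the normal density at that quantile. For $p\le1/2$ we have the standard bound $\mathcal U(p)=\mathcal U(1-p)\ge cp\sqrt{\log(1/p)}$, and the binary entropy of $p$ is at most $\min\{2p\log(1/p),2\sqrt p\}$. Separating the cases $p\ge e^{-2L}$ and $p<e^{-2L}$, we see that the binary entropy is at most $C\sqrt L\,\mathcal U(p)+2e^{-L}$. By the chain rule,
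\begin{equation}\label{eq:knothe}
H(\nu)\le C\sqrt L\;\E[\zeta^\top W']+1 .
\end{equation}

By \eqref{eq:robust} and the definition of $K_x$,
\[
f(x)-f(W')+\big(\sigma\zeta/L+v(\zeta)\big)^\top(x-W')\ge0 .
\]
Note that $v^\top(x-W')=\sum_i|v_i||x_i-W'_i|$. Taking expectations and using \eqref{eq:dominate}, we get
\[
\frac\sigma L\,\E[\zeta^\top W']\le f(x)-\E f(W')+e^6\,\bar a(x)^\top(x-\E W')+C\sigma e^{-L}.
\]
Average this over $x\sim\nu$. The terms involving $f$ cancel, and \eqref{eq:knothe} gives the lemma. \qed

\section{Proofs from Section \ref{sec:networks}}\label{app:networks}

\subsection{Proof of Proposition \ref{prop:sets}}

Fix $x$ and $S=S_k$, and let $Y_k(g):=|S|^{-1/2}\sum_{i\in S}x_ig_i$. Substituting $w^S$ for $w$ in the sum that defines $\Phi$ shows that $|\Phi(\rho g^S)-\Phi(\rho g)|\le R\sqrt{|S|}$. Hence
\[
\frac{\mu_{\rho g}(x)}{\mu_{\rho g^S}(x)}\ge\exp\big(\sqrt{|S|}\,(2\rho Y_k(g)-R)\big)\ge e\qquad\text{if }Y_k(g)\ge R/\rho .
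\]
The map $g\mapsto g^S$ preserves $\gamma$ and changes the sign of $Y_k$. So $\pi_x(Y_k\ge R/\rho)\ge e\,\pi_x(Y_k\le-R/\rho)$. Under $\gamma$ these two events have the same probability $p$, which is bounded below in terms of $R$ and $\kappa$. One of the two $\pi_x$-probabilities must therefore differ from $p$ by at least $p/3$. By Pinsker's inequality, the law of $Y_k$ under $\pi_x$ has divergence at least $2p^2/9$ from $N(0,1)$. The $Y_k$ are independent under $\gamma$, so $\cI(x)$ is at least the sum of these $n$ divergences. \qed

\subsection{Verification of Example \ref{ex:cliques}}

Put $k=n^3$ and $h=Z\theta$. With probability $1-o(1)$, all entries of $h$ and $Z$ are at most $\log N$ in absolute value. Consider a configuration of one clique with $j\le k/2$ minority nodes. Its weight, relative to the nearest constant configuration, is at most $\exp(-2\beta jk+2j\log N)$. There are at most $2k^j$ such configurations, so all cliques are constant with probability $1-o(1)$.

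A constant clique $S$ has log odds $2\sum_{i\in S}h_i$, which has law $N(0,4\rho^2k)$. So its sign differs from that of $\sum_{i\in S}h_i$ with probability $O(k^{-1/2})$. Since $nk^{-1/2}\to0$, the first claim follows. When all cliques are constant, each $X_i$ differs by at most $2e^{-4\beta(k-1)}$ from its conditional mean computed at $\theta=0$. The gradient of the pseudo-likelihood loss at $0$ is then entrywise smaller than the penalty. By convexity, $0$ is the unique PMPL estimate. \qed

\section{Proofs from Section \ref{sec:comp}}\label{app:comp}

\subsection{Proof of Proposition \ref{prop:levels}}

Write $c(S):=\sum_{i\in S}c_i$. The vector $c$ has the least norm among the nonnegative vectors with $2c(S)\ge G(S)$ for all $S$. Supermodularity, applied to $x$ and $x^S$, gives $G(S)\le G(S\cap V_+)+G(S\cap V_-)$. So only the constraints with $S\subseteq V_+$ or $S\subseteq V_-$ matter.

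Call $S\subseteq V$ \emph{tight} if $2c(S)=G(S)$. On subsets of $V$ the function $G$ is supermodular, so the tight sets are closed under unions and intersections. If $i\in V$ and $c_i>0$, then $i$ lies in a tight set, since otherwise $c_i$ could be decreased. Let $S_i$ be the smallest such set. If some $j\in S_i$ had $c_j<c_i$, we could move a little mass from $i$ to $j$, which would preserve all constraints and decrease the norm. Hence $U$ is the union of the sets $S_i$ with $i\in U$, and so it is tight. For any $S\subseteq V$,
\[
G(S)-2z|S|\le2\sum_{i\in S}(c_i-z)\le2\sum_{i\in U}(c_i-z)=G(U)-2z|U| .
\]
The second inequality is strict unless $S\subseteq U$. \qed

\subsection{Proof of Theorem \ref{thm:hard}}

We hide the free nodes of Remark \ref{rem:agnostic} by a device similar to Naor's commitment scheme \cite{Naor}. Let $k\to\infty$ be the seed length.

\medskip\noindent\emph{Blocks.}
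A block is specified by two strings $y^+,y^-\in\{0,1\}^{2k}$. Fix a circuit of AND and NOT gates that takes these strings, a selector $\chi\in\{\pm1\}$ and a seed $z\in\{0,1\}^k$, and accepts if $\mathsf G(z)=y^\chi$. The block has one spin for each wire other than the selector, say $w=\mathrm{poly}(k)$ spins. It also has $wk^4$ copies of the selector.

In $\{0,1\}$ variables, the penalty $u_1u_2-2(u_1+u_2)u_3+3u_3$ vanishes if $u_3=u_1u_2$ and is at least $1$ otherwise. Squares of linear forms enforce negations, equality of the copies, the values of $y^\pm$, and acceptance. Take $n=k^3$ blocks, so that $N=nw(k^4+1)$, and let $f$ be $-N^2$ times the sum of all penalties. Up to an additive constant, $f(x)=x^\top Ax+\alpha^\top x$ with polynomially bounded entries.

Independently, each block is \emph{free} with probability $q=k^{-2}$ and \emph{locked} otherwise. In a free block, $y^+$ and $y^-$ are images of independent uniform seeds. In a locked block, we pick a uniform sign $\chi$, let $y^\chi$ be the image of a uniform seed, and let $y^{-\chi}$ be uniform. Call the instance \emph{good} if the number $r$ of free blocks is in $[k/2,2k]$ and no uniform string lies in the range of $\mathsf G$. This has probability $1-o(1)$. In a good instance, by injectivity, a locked block has exactly one configuration of zero penalty and a free block has exactly two.

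\medskip\noindent\emph{The information is large.}
Fix a good instance and let $g=\theta Z$. Given $g$, the probability of a nonzero penalty is at most $2^N\exp(2\|g\|_1-N^2)$, which tends to zero in probability. Given zero penalty, the selector of a free block is the sign of a sum of three independent terms. The first is twice the sum of $g$ over the copies. The second is a centered Gaussian of variance at most $4w$, which comes from the other wires. The third is a logistic variable. So the selector differs from the sign of the first term with probability $O(k^{-2})$.

Let $E_x$ be the set of $g$ for which the selector in $x$ equals the sign of the first term in every free block. Then $\Pb(g\in E_X)=1-o(1)$, so $\pi_X(E_X)\ge1/2$ with probability $1-o(1)$. Since $\gamma(E_x)=2^{-r}$, data processing gives $\cI(X)\ge(r/2-1)\log2$ on this event. As $N$ is polynomial in $k$, this proves (1) for good instances.

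\medskip\noindent\emph{The information is inaccessible.}
Let $\chi_j^0$ be the sign of the sum of $Z$ over the copies in block $j$. By the previous step, the joint law of $\theta$, the random instance and the data is within $o(1)$ in total variation of the following experiment. Draw $\theta$, $Z$ and the types of the blocks. Set $\chi_j=\theta\chi^0_j$ in free blocks, and draw $\chi_j$ uniformly in locked blocks. In every block draw a uniform seed $z_j$ and put $y_j^{\chi_j}=\mathsf G(z_j)$. Let $y_j^{-\chi_j}$ be the image of a fresh seed in free blocks, and uniform in locked blocks. Finally, obtain $X$ by evaluating the circuits at $(\chi_j,z_j)$.

The fresh seeds are used nowhere else, and the experiment can be simulated in polynomial time to the precision that the algorithm reads. By pseudorandomness and a hybrid argument over the blocks, making all the strings $y_j^{-\chi_j}$ uniform changes the success probability by $o(1)$. After this change, the input of the algorithm is a randomized function of $(Z,(\chi_j))$ that does not involve $\theta$. Given $\theta$, the products $\chi_j\chi_j^0$ are independent signs with mean $q\theta$, and they are independent of $Z$. So the laws of the input under $\theta=1$ and $\theta=-1$ are at total variation distance $O(q\sqrt n)=O(k^{-1/2})$.

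The success probability, averaged over instances, is thus at most $1/2+o(1)$. Good instances have probability $1-o(1)$, so for each large $k$ some good instance satisfies (2). \qed

\end{document}
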